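\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fT}{{\mathfrak T}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\LN}{{\mathcal{LN}}}
\newcommand{\LC}{{\mathcal{LC}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Aut}{{\mathrm{Aut}}}

\newtheorem*{thmh}{Main Theorem}
\newtheorem*{thmC}{Caprace-Reid-Willis Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Kac-Moody Groups and Centralisers}
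\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20G44; Secondary 22D05, 20E42}
\keywords{Kac-Moody group, BN-pair, completion, centraliser lattice}

\begin{abstract}
We prove that a simple locally compact Kac-Moody group over $\bF_q$ has trivial centraliser lattice once $q$ exceeds the spectral radius of a Coxeter element. This confirms a conjecture recorded by Caprace, Marquis and Reid for each indefinite type over all but finitely many finite fields, and for the types $E_n$ over all finite fields. It follows that simple groups of non-principal filter type exist.
\end{abstract}

\maketitle

This paper is about the local structure of complete Kac-Moody groups.

Let $\sS$ be the class of non-discrete, compactly generated, topologically simple, totally disconnected locally compact groups. A subgroup of $G\in\sS$ is {\em locally normal} if its normaliser is open. Identify two closed locally normal subgroups when their intersection is open in both. The resulting poset is the {\em structure lattice} $\LN(G)$ of Caprace, Reid and Willis \cite{CRW}. The classes of centralisers of locally normal subgroups form the {\em centraliser lattice} $\LC(G)$. It is called {\em trivial} if it consists of the classes $0$ and $\infty$ of the trivial subgroup and of $G$. For instance, it is trivial for $\mathrm{PSL}_n(\bF_q((z)))$ and non-trivial for the simple group of type-preserving automorphisms of a thick regular tree.

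The only groups known in \cite{CRW} to have trivial centraliser lattice are algebraic groups over local fields. Finding others is singled out there as a major challenge. Moreover, no example is known there of {\em non-principal filter type}, i.e., with $\LN(G)\setminus\{0\}$ a non-principal filter, and Kac-Moody groups are proposed as candidates \cite[\S1.4]{CRW}.

The groups in question are the {\em geometric completions} \cite{RR}: one takes the closure of the image of a simply connected minimal Kac-Moody group over $\bF_q$ in the automorphism group of its positive building. Their centraliser lattices are conjectured to be trivial, see Caprace, Marquis and Reid \cite[\S1]{CMR}. We prove this for large fields, with an explicit bound. For a generalised Cartan matrix $A$, let $\rho(A)$ be the least spectral radius of a Coxeter element acting on the root lattice.

\begin{thmh}
Let $A$ be an irreducible generalised Cartan matrix of indefinite type and $q>\rho(A)$ a prime power. Let $G$ be the geometric completion of the Kac-Moody group of type $A$ over $\bF_q$. Then the following statements hold.
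\begin{enumerate}
\item A non-trivial element of $G$ fixes an infinite random gallery in the building with probability zero (see Section~1 for the definition).
\item The centraliser lattice of $G$ is trivial. Two non-trivial closed locally normal subgroups of $G$ intersect non-trivially and do not commute.
\item If some proper principal submatrix of $A$ is not of finite type, then $G$ is of non-principal filter type.
\end{enumerate}
The same is true for the Mathieu-Rousseau group $G^{ma+}$ modulo the kernel of its action on the building.
\end{thmh}

There is no restriction on the characteristic, and $A$ need not be symmetrisable. In rank $2$ the condition on $q$ reads $q\geq a_{12}a_{21}-2$. For the types $E_n$, $n\geq 10$, it holds for every $q$. We prove nothing about the finitely many fields with $q\leq\rho(A)$.

The paper has three sections. Section~1 deals with an arbitrary group in $\sS$ with a BN-pair whose subgroup $B$ is compact and open. There we show that (1) implies (2) (Theorem~\ref{criterion}). Section~2 contains the proof of (1) (Theorem~\ref{null}). We attach power series in finitely many variables to the chambers and show that their orders of vanishing decrease, on average, along a gallery. In Section~3 we assemble the Main Theorem and work out examples.

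The closest earlier result is due to Caprace, Marquis and Reid \cite{CMR}. They prove that if $G$ is one-ended and locally finitely generated, then no open subgroup of $G$ is a non-trivial direct product. Statement (2) is stronger and needs neither hypothesis, although it needs the bound on $q$. The main obstacle is that the Kac-Moody algebra describes $G^{ma+}$ rather than $G$. The kernel of the action of $G^{ma+}$ on the building is not known in general and can be non-central \cite{Mar2}. We lift elements of $G$ to $G^{ma+}$ but never need to compute this kernel.

Our power series live on a formal analogue of a Deligne-Lusztig variety \cite{DL} of Coxeter type, and Lemma~\ref{nonvanishing} adapts an argument of Lusztig \cite[\S2]{Lu}. Deligne-Lusztig varieties of Kac-Moody groups are studied, for other purposes, by He and Schremmer \cite{HS}. The martingale in Section~1 goes back to Furstenberg \cite{Fu}. Functions contracted by a random walk are a familiar tool for Lie groups, see for instance \cite{GLM}.

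\section{Random Gallery Theorem}

Let $G$ be a locally compact group with a BN-pair $(B,N)$, where $B$ is compact and open and the set of simple reflections $\{s_1,\ldots,s_n\}$ is finite. The minimal parabolics $P_i=B\cup Bs_iB$ are compact and open. The chambers of the building are the cosets $gB$. The $i$-panel containing $gB$ is the finite set $gP_i/B$.

For $k\geq1$ let $i_k\in\{1,\ldots,n\}$ be congruent to $k$ modulo $n$. The {\em random gallery} $C_0,C_1,C_2,\ldots$ from a chamber $C_0$ is the following Markov chain. Given $C_{k-1}$, let $\Pi_k$ be the $i_k$-panel containing it, and choose $C_k\in\Pi_k$ uniformly. We allow $C_k=C_{k-1}$. We say that $\gamma\in G$ has a {\em null fixed set} if, for every $C_0$, the probability that $\gamma$ fixes all the chambers $C_k$ is zero.

We need the following facts from \cite[\S\S1.2, 1.4, 1.7]{CRW}.

\begin{thmC}
Let $G\in\sS$.
\begin{itemize}
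\item[${\bf (C_1)}$] No non-trivial element of $G$ has an open centraliser. No non-trivial locally normal subgroup of $G$ is abelian.
\item[${\bf (C_2)}$] $\LC(G)$ is a Boolean algebra, and $G$ acts continuously and minimally on its Stone space $\Omega$. If $\LC(G)$ is non-trivial, then the pointwise stabiliser of every proper clopen subset of $\Omega$ is non-discrete.
\item[${\bf (C_3)}$] If $\LC(G)$ is trivial, then $\LN(G)\setminus\{0\}$ is closed under meets. In this case either every non-trivial closed locally normal subgroup is open, or $G$ is of atomic type, or $G$ is of non-principal filter type. A group of atomic type is not abstractly simple.
\end{itemize}
\end{thmC}

\begin{theorem}\label{criterion}
Let $G\in\sS$ have a BN-pair as above. Suppose that every non-trivial element of $G$ has a null fixed set. Then $\LC(G)$ is trivial. Two non-trivial closed locally normal subgroups of $G$ intersect non-trivially and do not commute.
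\end{theorem}
\begin{proof}
Suppose that $\LC(G)$ is non-trivial, so that $\Omega$ has at least two points. The action on $\Omega$ is minimal and $G$ is topologically simple. Hence the action is faithful and $\Omega$ is infinite.

Let $\mu=\mu_1*\cdots*\mu_n$, where $\mu_i$ is the Haar probability measure on $P_i$. By the Markov-Kakutani theorem there is a Radon probability measure $\nu$ on $\Omega$ with $\mu*\nu=\nu$. Every non-empty clopen set $Y$ has positive measure. Indeed, the function $g\mapsto\nu(g^{-1}Y)$ is locally constant. So if $\nu(Y)=0$, then $\nu(g^{-1}Y)=0$ for all $g$ in the support $P_1\cdots P_n$ of $\mu$. Iterating, we get the same for all $g\in G$. This is absurd, since finitely many translates of $Y$ cover $\Omega$.

Let $K\leq B$ be the open subgroup fixing all chambers at distance at most $n$ from the chamber $B$. We claim that there is $\epsilon>0$ such that
\begin{equation}\label{small}
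g\in B\ \mbox{ and }\ \nu(\{x\in\Omega\mid gx\neq x\})<\epsilon \quad\Longrightarrow\quad g\in K .
\end{equation}
For each $g\in B\setminus K$ there is a non-empty clopen set $Y$ with $gY\cap Y=\emptyset$. The same $Y$ serves for all elements close to $g$. The claim follows from the compactness of $B\setminus K$.

Since $\Omega$ is infinite, it has a non-empty clopen subset $O$ with $\nu(O)<\epsilon$. By ${\bf (C_2)}$ some non-trivial $\gamma\in K$ fixes $\Omega\setminus O$ pointwise.

Let $p_1,p_2,\ldots$ be independent, with $p_k$ distributed according to $\mu_{i_k}$. Then $C_k=p_1\cdots p_kB$ is the random gallery from $B$. Put $g_r=p_1\cdots p_{rn}$. As $\mu*\nu=\nu$, the sequence $\nu(g_r^{-1}O)$ is a non-negative martingale. By Doob's maximal inequality, with probability at least $1-\nu(O)/\epsilon>0$ it stays below $\epsilon$ for all $r$.

On this event $g_r^{-1}\gamma g_r\in K$ for all $r$, by induction. Indeed, if it holds for $r$, then $\gamma$ fixes $C_{rn},\ldots,C_{rn+n}$. Thus $g_{r+1}^{-1}\gamma g_{r+1}$ lies in $B$. It moves only points of $g_{r+1}^{-1}O$, so it lies in $K$ by \eqref{small}. We conclude that $\gamma$ fixes the whole gallery with positive probability, a contradiction. Therefore, $\LC(G)$ is trivial.

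Elements of a discrete locally normal subgroup have open centralisers. So by ${\bf (C_1)}$ a non-trivial closed locally normal subgroup has a non-zero class in $\LN(G)$. By ${\bf (C_3)}$ two such subgroups intersect non-trivially. If they commuted, their intersection would be abelian, contrary to ${\bf (C_1)}$.
\end{proof}

\section{Fixed Sets in Kac-Moody Buildings}

Let $A=(a_{ij})_{n\times n}$ be any generalised Cartan matrix, with $a_{ij}=\alpha_j(\alpha_i^\vee)$. Let $W$ be its Weyl group, $l$ the length function and $\fG$ the simply connected Tits functor. We write $\bF=\bF_q$.

Choose a weight $\lambda$ of the Kac-Moody algebra with $\lambda(\alpha_i^\vee)=1$ for all $i$. Its stabiliser in $W$ is trivial. Let $V$ be the standard $\bZ$-form of the integrable module with highest weight $\lambda$, generated by a highest weight vector $v$. Let $v^*$ be the functional with $v^*(v)=1$ that kills the other weight spaces. For a commutative ring $R$ put $V_R=V\otimes R$.

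We use the following standard facts. The first two describe the Mathieu-Rousseau completion \cite[3.1--3.7, 3.16]{Rou}, \cite[Ch.~8]{Mar3}. The third holds in any twin BN-pair \cite[\S6.3]{AB}.
\begin{itemize}
\item[${\bf (K_1)}$] There are affine group schemes $\fB=\fT\ltimes\fU\leq\fP_i$ over $\bZ$ and homomorphisms $\varphi_i:\SL_2\rightarrow\fP_i$, where $\fT$ is the torus. Write
$$x_i(r)=\varphi_i\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad y_i(r)=\varphi_i\begin{pmatrix}1&0\\r&1\end{pmatrix}.$$
Then $\fU(R)=x_i(R)\ltimes\fU_i(R)$, where $\fU_i$ is normal in $\fP_i$. All these groups act on $V_R$, compatibly and functorially in $R$. The group $\fU(R)$ fixes $v$. The operators $x_i(r)$, $y_i(r)$ are the exponentials of the Chevalley generators. In particular, $x_i(r)$ commutes with $y_j(r')$ for $i\neq j$.
\item[${\bf (K_2)}$] Let $L$ be a field. The minimal group $\fG(L)$ is generated by all $x_i(r)$ and $y_i(r)$. The complete group $\fG^{ma+}(L)$ contains $\fG(L)$ and all $\fP_i(L)$, acts on $V_L$, and equals $\fG(L)\fU(L)$. It has a BN-pair with Borel subgroup $\fB(L)$, whose building is the positive building of $\fG(L)$. The group $G^{ma+}\coloneqq\fG^{ma+}(\bF)$ is locally compact, with $\fB(\bF)$ compact and open.
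\item[${\bf (K_3)}$] The group $\fG(L)$ is the disjoint union of the cosets $B_-wB_+$, $w\in W$, where $B_\pm$ are its standard Borel subgroups. The set $B_-s_iB_-wB_+$ lies in $B_-wB_+\cup B_-s_iwB_+$. It equals $B_-s_iwB_+$ if $l(s_iw)<l(w)$.
\end{itemize}
The building $X$ of $G^{ma+}$ has $q+1$ chambers in each panel. Here is the goal of this section.

\begin{theorem}\label{null}
Suppose that $q$ exceeds the spectral radius of $s_n\cdots s_1$ on the root lattice. Then every element of $G^{ma+}$ that acts non-trivially on $X$ has a null fixed set.
\end{theorem}

The hypothesis on $q$ enters only through the next lemma. For a complex number $s$ let $E(s)$ be the $n\times n$ matrix with entries $s|a_{ij}|$ for $j<i$, entries $|a_{ij}|$ for $j>i$, and zero diagonal. Write $E(q)=(e_{ij})$.

\begin{lemma}\label{weights}
A number $s$ is an eigenvalue of $s_n\cdots s_1$ if and only if $s+1$ is an eigenvalue of $E(s)$. Under the hypothesis of Theorem~\ref{null} there are $0<\theta<1$ and $\omega_1,\ldots,\omega_n>0$ such that $\sum_j e_{ij}\omega_j\leq\theta(q+1)\omega_i$ for all $i$.
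\end{lemma}
\begin{proof}
The element $s_n\cdots s_1$ sends $\sum b_j\alpha_j$ to $\sum b'_j\alpha_j$, where the $b'_i$ are determined recursively by
$$b'_i=-b_i+\sum_{j<i}|a_{ij}|b'_j+\sum_{j>i}|a_{ij}|b_j .$$
Thus $b'=sb$ if and only if $E(s)b=(s+1)b$.

For real $s\geq q$ let $f(s)$ be the spectral radius of $E(s)/(s+1)$. This function is continuous. It tends to $0$ as $s\to\infty$, because the limit matrix is strictly triangular. If $f(s)=1$, then $s+1$ is an eigenvalue of $E(s)$ by the Perron-Frobenius theorem, and the hypothesis forbids this. Hence $f(q)<1$. Choose $f(q)<\theta<1$ and put $\omega=\sum_{r\geq0}(\theta(q+1))^{-r}E(q)^r\mathbf{1}$, where $\mathbf{1}$ is the column of ones.
\end{proof}

We now define the power series. Let $R$ be a commutative $\bF$-algebra. We write $F$ for the endomorphism $r\mapsto r^q$ of $R$ and for all maps induced by it. For $\eta\in R^n$ consider the operators
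$$y(\eta)=y_1(\eta_1)\cdots y_n(\eta_n),\qquad z(\eta)=\cdots y(F^2\eta)\,y(F\eta)\,y(\eta)$$
on $V_R$. The second is defined when all $\eta_j$ are nilpotent, since the product is then finite.

Let $\mO=\bF[[\xi_1,\ldots,\xi_n]]$, with maximal ideal $\fm$. To any linear functional $\ell$ on $V_\bF$ we attach the series
$$\Phi_\ell\coloneqq\ell(z(\xi)v)\in\mO ,$$
computed in the rings $\mO/\fm^r$ for all $r$. Its constant term is $\ell(v)$. For $g\in G^{ma+}$ we abbreviate $\ell\circ g$ to $\ell g$. The equation $z=F(z)y$ says that $z(\xi)$ is a formal point of the Deligne-Lusztig variety for $s_1\cdots s_n$. We only use the explicit formulas.

The next two lemmas rest on one identity in $\SL_2(R)$. If $\delta=a+bt$ is invertible and $t'=(c+dt)/\delta$, then
\begin{equation}\label{sl2}
\begin{pmatrix}a&b\\c&d\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}=
\begin{pmatrix}1&0\\t'&1\end{pmatrix}\begin{pmatrix}\delta&b\\0&\delta^{-1}\end{pmatrix}.
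\end{equation}

\begin{lemma}\label{unipotent}
Suppose that $\Phi_\ell$ is a monomial $\xi^\nu$ times a unit. Then $\Phi_{\ell u}-\Phi_\ell\in\xi^\nu\fm$ for every $u\in\fU(\bF)$.
\end{lemma}
\begin{proof}
Ideals of $\mO$ are closed, so it suffices to work in $R=\mO/\fm^r$. Let $\fB^1$ be the group of those elements of $\fB(R)$ whose component in $\fT(R)$ is trivial modulo $\fm$. Take $t\in\fm$ and $\beta=\tau x_i(b)u_0\in\fB^1$, where $\tau\in\fT(R)$ and $u_0\in\fU_i(R)$. Since $y_i(t)$ normalises $\fU_i(R)$, identity \eqref{sl2} gives
$$\beta\,y_i(t)=y_i\big(\alpha_i(\tau)^{-1}(1+bt)^{-1}t\big)\,\beta',\qquad\beta'\in\fB^1 .$$
This rule multiplies $t$ by an element of $1+\fm$. It is functorial, so it commutes with $F$.

Choose $m$ with $F^m\xi=0$. Use the rule to move $u$ through $y(F^{m-1}\xi)\cdots y(\xi)$ from left to right. We obtain
$$u\,z(\xi)=y(\eta^{(m-1)})\cdots y(\eta^{(0)})\,\beta,\qquad\beta\in\fB^1,\quad\eta^{(0)}_j\in\xi_j(1+\fm).$$
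Apply $F$ to this computation. As $F(u)=u$, moving $u$ through $y(F^m\xi)\cdots y(F\xi)$ produces the arguments $F\eta^{(m-1)},\ldots,F\eta^{(0)}$. But the first factor $y(F^m\xi)$ is trivial, so these arguments are also $0,\eta^{(m-1)},\ldots,\eta^{(1)}$. Hence $\eta^{(k)}=F^k\eta^{(0)}$ for all $k$.

Thus $u\,z(\xi)v=\chi\,z(\eta^{(0)})v$ for some $\chi\in1+\fm$. Therefore, $\Phi_{\ell u}(\xi)=\chi\,\Phi_\ell(\eta^{(0)})$, and this lies in $\Phi_\ell\cdot(1+\fm)$.
\end{proof}

Next we compare the series at the chambers of one panel. Fix $i$. Let $t\in R$, let $\eta_j\in R$ be nilpotent for $j\neq i$, and put $\eta_i=t-t^q$. The operator
$$z_i(t,\eta)\coloneqq y_i(F^mt)\,y(F^{m-1}\eta)\cdots y(F\eta)\,y(\eta)$$
does not depend on $m$ for large $m$, because then $y(F^m\eta)=y_i(F^mt-F^{m+1}t)$. If $t$ is nilpotent, it equals $z(\eta)$. The universal case defines polynomials $P_{\ell,\kappa}\in\bF[t]$, indexed by tuples $\kappa=(\kappa_j)_{j\neq i}$ of non-negative integers, such that
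$$\ell(z_i(t,\eta)v)=\sum_\kappa P_{\ell,\kappa}(t)\,\eta^\kappa .$$
The series $\zeta=\xi_i+\xi_i^q+\xi_i^{q^2}+\cdots$ satisfies $\zeta-\zeta^q=\xi_i$. Hence
\begin{equation}\label{expand}
\Phi_\ell=\sum_\kappa P_{\ell,\kappa}(\zeta)\,\xi^\kappa .
\end{equation}
For $h\in\SL_2(\bF)$ we write $\ell h$ instead of $\ell\varphi_i(h)$.

\begin{lemma}\label{panel}
For each $\ell$ and $\kappa$ there is a binary form $Q_{\ell,\kappa}$ of degree $1+\sum_{j\neq i}e_{ij}\kappa_j$, possibly zero, such that
$$P_{\ell h,\kappa}(t)=Q_{\ell,\kappa}(a+bt,\,c+dt)\quad\mbox{ for all }\ h=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\bF).$$
\end{lemma}
\begin{proof}
We work in the rings $\bF(t)[\eta_j\mid j\neq i]/(\eta_j\mid j\neq i)^r$. Identity \eqref{sl2} reads $\varphi_i(h)y_i(t)=y_i(t')\beta$, where $\beta=\alpha_i^\vee(\delta)x_i(b/\delta)$. Put $\eta'_i=t'-(t')^q$ and $\eta'_j=\delta^{e_{ij}}\eta_j$ for $j\neq i$. We claim that
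\begin{equation}\label{twist}
F(\beta)\,y(\eta)=y(\eta')\,\beta .
\end{equation}
Since $F(h)=h$, we also have $\varphi_i(h)y_i(Ft)=y_i(Ft')F(\beta)$. Eliminating $\varphi_i(h)$, we get $F(\beta)y_i(\eta_i)=y_i(\eta'_i)\beta$. For $j\neq i$, conjugation by $\beta$ multiplies the argument of $y_j$ by $\delta^{|a_{ij}|}$, and conjugation by $F(\beta)$ multiplies it by $\delta^{q|a_{ij}|}$. So $F(\beta)$ passes the factors of $y(\eta)$ with $j<i$, turns into $\beta$ at the factor $i$, and then passes the factors with $j>i$. This proves \eqref{twist}.

The same identity holds with $F^kt$, $F^k\eta$ in place of $t$, $\eta$. Consequently,
$$\varphi_i(h)\,z_i(t,\eta)=y_i(F^mt')\,F^m(\beta)\,y(F^{m-1}\eta)\cdots y(\eta)=z_i(t',\eta')\,\beta .$$
As $\beta v=\delta v$, it follows that $P_{\ell h,\kappa}(t)=\delta^D P_{\ell,\kappa}(t')$, where $D=1+\sum_{j\neq i}e_{ij}\kappa_j$. In particular, $t^DP_{\ell,\kappa}(-1/t)$ is a polynomial, so $\deg P_{\ell,\kappa}\leq D$. The required form is the homogenisation of $P_{\ell,\kappa}$ in degree $D$.
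\end{proof}

Call a functional {\em extremal} if it equals $v^*g$ for some $g\in\fG(\bF)$. For such functionals we can locate all the zeros.

\begin{lemma}\label{nonvanishing}
Let $\ell$ be extremal. Let $R$ be a complete local Noetherian $\bF$-algebra and $t\in R$. Let $\eta_j$, $j\neq i$, lie in the maximal ideal of $R$, and put $\eta_i=t-t^q$. Then every prime ideal of $R$ containing $\Psi\coloneqq\sum_\kappa P_{\ell,\kappa}(t)\eta^\kappa$ contains one of $\eta_1,\ldots,\eta_n$.
\end{lemma}
\begin{proof}
For a word $g$ in the elements $x_j(r)$, $y_j(r)$, let $g^\top$ be the reversed word with $x$ and $y$ interchanged. The Chevalley anti-involution gives $v^*(gv)=v^*(g^\top v)$. This is a polynomial identity over $\bZ$, so it holds over any ring. Write $\ell=v^*g$, where $g$ is such a word over $\bF$.

Modulo each power of the maximal ideal, $z_i(t,\eta)^\top$ is a point of $\fU$. Since $\fU$ is affine and $R$ is complete, these points define an element $Z\in\fU(R)$. It satisfies $Z=y(\eta)^\top F(Z)$. For the vector $v_1\coloneqq Zg^\top v\in V_R$ we get
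$$v^*(v_1)=\Psi,\qquad v_1=x_n(\eta_n)\cdots x_1(\eta_1)\,F(v_1).$$

Take a prime ideal containing no $\eta_j$ and pass to its residue field $L$. By ${\bf (K_2)}$, $v_1=g_1v$ for some $g_1\in\fG(L)$. Let $g_1\in B_-wB_+$. Then $w\lambda$ is the highest weight occurring in $v_1$, so $v_1$ determines $w$. Define $w_0,\ldots,w_n\in W$ by
$$x_j(\eta_j)\cdots x_1(\eta_1)F(g_1)\in B_-w_jB_+ .$$
We have $w_0=w$ because $F$ preserves the double cosets, and $w_n=w$ by the equation for $v_1$.

Since $\eta_j\neq0$ in $L$, the element $x_j(\eta_j)$ lies in $B_-s_jB_-$. By ${\bf (K_3)}$, $w_j$ is either $w_{j-1}$ or $s_jw_{j-1}$. A non-empty product of distinct simple reflections is non-trivial, so $w_j=w$ for all $j$. By ${\bf (K_3)}$ again, $l(s_jw)>l(w)$ for all $j$. Therefore, $w=1$ and $\Psi=v^*(v_1)$ is non-zero in $L$.
\end{proof}

Suppose that the monomial $\xi^\mu$ occurs in $\Phi_\ell$, and let $\kappa=(\mu_j)_{j\neq i}$. Then $Q_{\ell,\kappa}\neq0$ by \eqref{expand}. The {\em transport} of $\mu$ by $\varphi_i(h)$ is the exponent $\mu^h$ defined by
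$$\mu^h_j=\mu_j\ \mbox{ for }j\neq i,\qquad\mu^h_i=\mathrm{ord}_{t=0}\,P_{\ell h,\kappa}(t).$$
It depends on $\ell$, which will be clear from the context.

\begin{prop}\label{transport}
The following statements hold.
\begin{enumerate}
\item[(a)] If $\xi^\mu$ occurs in $\Phi_\ell$, then $\xi^{\mu^h}$ occurs in $\Phi_{\ell h}$. For $h$ uniformly distributed in $\SL_2(\bF)$,
$$\bE[\mu^h_i]\leq\frac{1}{q+1}\Big(1+\sum_je_{ij}\mu_j\Big).$$
\item[(b)] If $\ell$ is extremal, then $\Phi_\ell$ is a monomial $\xi^{\nu(\ell)}$ times a unit. Moreover, $\nu(\ell)^h=\nu(\ell h)$, and equality holds in {\rm (a)} for $\mu=\nu(\ell)$.
\end{enumerate}
\end{prop}
\begin{proof}
{\bf (a)} The first claim follows from \eqref{expand}, since $\zeta$ is a series of order $1$ in $\xi_i$. By Lemma~\ref{panel}, $\mu_i^h$ is the multiplicity of $[a:c]$ as a zero of $Q_{\ell,\kappa}$. The point $[a:c]$ is uniformly distributed over the $q+1$ rational points of the projective line. The multiplicities add up to at most the degree of $Q_{\ell,\kappa}$, with equality if all its zeros are rational.

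{\bf (b)} Apply Lemma~\ref{nonvanishing} with $R=\mO$, $t=\zeta$ and $\eta=\xi$. It shows that $\Phi_\ell\neq0$ and that its prime factors are among the $\xi_j$. So $\Phi_\ell$ is a monomial $\xi^{\nu(\ell)}$ times a unit.

Let $\kappa=(\nu(\ell)_j)_{j\neq i}$. By \eqref{expand}, $\kappa$ is the coordinatewise least index with $P_{\ell,\kappa}\neq0$. By Lemma~\ref{panel} the same is true for the extremal functional $\ell h$. Hence $\nu(\ell h)=\nu(\ell)^h$.

It remains to see that $P_{\ell,\kappa}$ has no zero $t_0\in\overline{\bF}\setminus\bF$. Suppose it has one, and let $R=\overline{\bF}[[t-t_0,\ \eta_j\mid j\neq i]]$. Then $\Psi=\eta^\kappa\Psi_1$, where $\Psi_1$ is congruent to $P_{\ell,\kappa}(t)$ modulo the $\eta_j$, $j\neq i$. So $\Psi_1$ is a non-unit, divisible by none of these $\eta_j$. The remaining element $\eta_i=t-t^q$ is a unit. A prime factor of $\Psi_1$ now contradicts Lemma~\ref{nonvanishing}.
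\end{proof}

We are ready to prove the theorem.

\begin{proof}[Proof of Theorem~\ref{null}]
Let $\gamma\in G^{ma+}$ act non-trivially on $X$. Let $\mA_k$ be the event that $\gamma$ fixes every chamber of the panels $\Pi_1,\ldots,\Pi_k$. The event $\mA_0$ is certain.

{\bf Step 1.} It suffices to show that $\bP(\mA_k)\to0$ for every initial chamber. Indeed, if $\gamma$ moves a chamber of $\Pi_k$, then it moves $C_k$ with conditional probability at least $1/(q+1)$. By the conditional Borel-Cantelli lemma, almost every gallery fixed by $\gamma$ has only finitely many such $k$. Now apply the Markov property at the times divisible by $n$.

Write $C_k=g_k\fB(\bF)$, where $g_0\in\fG(\bF)$ and $g_k=g_{k-1}\varphi_{i_k}(h_k)$. Here $h_1,h_2,\ldots$ are independent and uniform in $\SL_2(\bF)$. Note that $\mA_k$ depends only on $h_1,\ldots,h_{k-1}$. Put $\gamma_k=g_k^{-1}\gamma g_k$.

{\bf Step 2.} We arrange that $\gamma_k\in\fU(\bF)$ on $\mA_k$. We may assume that $\mA_n$ is non-empty. Then $\gamma_0\in\tau\fU(\bF)$ for some $\tau\in\fT(\bF)$.

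An element $\tau x_i(b)u$ with $u\in\fU_i(\bF)$ acts on the projective line $\fP_i(\bF)/\fB(\bF)$ by $r\mapsto\alpha_i(\tau)(r+b)$. If this action is trivial, then $b=0$ and $\alpha_i(\tau)=1$. In this case its conjugates under $\varphi_i(\SL_2(\bF))$ lie in $\tau\fU_i(\bF)$. By induction, $\gamma_k\in\tau\fU(\bF)$ and $\alpha_{i_k}(\tau)=1$ on $\mA_k$ for $k\geq1$.

As $\mA_n$ is non-empty, $\alpha_i(\tau)=1$ for all $i$. So $\tau$ centralises $\fG(\bF)$ and acts trivially on $X$. We replace $\gamma$ by $\tau^{-1}\gamma$.

{\bf Step 3.} We choose two functionals. Since $\gamma$ moves a chamber and $\fG(\bF)$ is strongly transitive on $X$, there are $g\in\fG(\bF)$ and $1\neq w\in W$ with $g^{-1}\gamma g\in w\fB(\bF)$. Put
$$\ell=v^*g^{-1},\qquad\ell'=\ell\gamma-\ell .$$
Then $\ell$ is extremal, and $\Phi_{\ell'g}$ has constant term $v^*(g^{-1}\gamma gv)-1=-1$. The groups $\varphi_i(\SL_2(\bF))$ generate $\fG(\bF)$. So $\Phi_{\ell'g_0}\neq0$ by Proposition~\ref{transport}(a).

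Let $\xi^{\mu(0)}$ be a monomial occurring in $\Phi_{\ell'g_0}$. Let $\mu(k)$ be the transport of $\mu(k-1)$ by $\varphi_{i_k}(h_k)$, so that $\xi^{\mu(k)}$ occurs in $\Phi_{\ell'g_k}$. Define
$$d(k)\coloneqq\mu(k)-\nu(\ell g_k)\in\bZ^n .$$
We have $\ell'g_k=(\ell g_k)\gamma_k-\ell g_k$. On $\mA_k$, Step 2 and Lemma~\ref{unipotent} give $\Phi_{\ell'g_k}\in\xi^{\nu(\ell g_k)}\fm$. Thus
\begin{equation}\label{positive}
d(k)\geq0\ \mbox{ coordinatewise and }\ d(k)\neq0\quad\mbox{ on }\mA_k .
\end{equation}

{\bf Step 4.} We show that the vector $D(k)\coloneqq\bE[1_{\mA_k}d(k)]$ tends to zero. Let $i=i_k$. For $j\neq i$ we have $d_j(k)=d_j(k-1)$. For the coordinate $i$, subtract the equality in Proposition~\ref{transport}(b) from the inequality in (a). The constant terms cancel, leaving
$$\bE[\,d_i(k)\mid h_1,\ldots,h_{k-1}]\leq\frac1{q+1}\sum_je_{ij}\,d_j(k-1).$$
The event $\mA_k\subseteq\mA_{k-1}$ is determined by $h_1,\ldots,h_{k-1}$. Using \eqref{positive}, we obtain
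$$D_i(k)\leq\frac1{q+1}\sum_je_{ij}D_j(k-1),\qquad D_j(k)\leq D_j(k-1)\ \mbox{ for }j\neq i .$$

Take $\theta$ and $\omega$ from Lemma~\ref{weights}. If $D(k-1)\leq M\omega$ for some $M>0$, then $D(k)\leq M\omega$ and $D_i(k)\leq\theta M\omega_i$. In $n$ consecutive steps each coordinate is treated once, so $D(k-1+n)\leq\theta M\omega$. Choosing $M$ with $D(0)\leq M\omega$, we conclude from \eqref{positive} that
$$\bP(\mA_{rn})\leq\sum_jD_j(rn)\leq M\theta^r\sum_j\omega_j .$$
This tends to zero, as required.
\end{proof}

\section{Structure Lattice}

From now on $A$ is irreducible of indefinite type. Since $\fB(\bF)$ is compact and open, the image of $G^{ma+}$ in $\Aut(X)$ is closed. Hence it contains the geometric completion. Let $G$ be either of these two closed subgroups of $\Aut(X)$.

The group $G$ is strongly transitive on $X$. So it has a BN-pair whose subgroup $B$ is a compact open chamber stabiliser. It is generated by the compact groups $P_i$. It is non-discrete, because $B$ has orbits of size $q^{l(w)}$ for all $w\in W$. By a theorem of Marquis \cite{Mar1}, it is abstractly simple. Thus $G\in\sS$.

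\begin{proof}[Proof of the Main Theorem]
Number the simple roots so that $s_n\cdots s_1$ has spectral radius $\rho(A)$, and define the random gallery by this numbering. Every element of $G$ lifts to $G^{ma+}$, so Theorem~\ref{null} gives (1). Theorem~\ref{criterion} then gives (2).

For (3), choose a proper subset $J\subset\{1,\ldots,n\}$ with $W_J$ infinite. Let $K_J\leq B$ be the kernel of the action of the parabolic $P_J$ on $P_J/B$. It is closed and locally normal. It is not open, because the orbits of the compact group $B$ on $P_J/B$ have unbounded size. For $i\notin J$ the element $x_i(1)$ lies in the unipotent radical of the parabolic of type $J$ in $\fG(\bF)$ \cite[6.2]{Re}. Hence it fixes $P_J/B$ pointwise, while it moves a chamber of $P_i/B$. So $K_J\neq1$.

This excludes the first case of ${\bf (C_3)}$. Abstract simplicity excludes the second. Therefore, $G$ is of non-principal filter type.
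\end{proof}

The bound on $q$ is easy to compute when the Dynkin diagram is a tree. The relation between eigenvalues used below is classical, cf.\ \cite{AC}.

\begin{prop}\label{trees}
Suppose that the Dynkin diagram of $A$ is a tree. Let $r$ be the spectral radius of $2\,\mathrm{Id}-A$. If $r<\sqrt q+1/\sqrt q$, then $q>\rho(A)$. This applies in the following cases:
\begin{enumerate}
\item $n=2$ and $a_{12}a_{21}\leq q+2$;
\item $q$ is arbitrary and the diagram is simply laced and consists of three arms meeting at one vertex, for instance, $E_n$ with $n\geq10$.
\end{enumerate}
\end{prop}
\begin{proof}
Colour the diagram properly with two colours and number the vertices of one colour first. For $s\neq0$ the matrix $E(s)$ is then conjugate to $\sqrt s\,(2\,\mathrm{Id}-A)$. The eigenvalues of $2\,\mathrm{Id}-A$ are real, since $A$ is symmetrisable. By Lemma~\ref{weights}, each eigenvalue $s$ of $s_n\cdots s_1$ satisfies $s+2+s^{-1}\in[0,r^2]$. As $r^2<q+2+q^{-1}$, either $|s|=1$ or $q^{-1}<s<q$.

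In case (1), $r^2=a_{12}a_{21}$. In case (2), give weight $2^{-k/2}$ to each vertex at distance $k$ from the branch vertex. At every vertex the weights of the neighbours add up to at most $3/\sqrt2$ times its own weight, with strict inequality at the leaves. By the Perron-Frobenius theorem, $r<3/\sqrt2\leq\sqrt q+1/\sqrt q$.
\end{proof}

Thus the geometric completion of type $E_{10}$ is of non-principal filter type over every finite field, since $E_{10}$ contains the affine diagram $E_9$. For large $q$ it also has Kazhdan's property (T) \cite{DJ}.

In rank $2$ the building is the $(q+1)$-regular tree, and statement (1) has a simple geometric consequence.

\begin{cor}
If $n=2$ and $4<a_{12}a_{21}\leq q+2$, then no non-trivial element of $G$ fixes a half-tree pointwise.
\end{cor}
\begin{proof}
The panels $\Pi_k$ are vertices of the tree and perform the simple random walk. This walk is transient. Started inside a half-tree, it stays there forever with positive probability.
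\end{proof}

The result also says something about the completions that need not act faithfully on $X$. The Carbone-Garland groups, the closure of $\fG(\bF)$ in $G^{ma+}$ and the pro-$p$-complete group of Capdeboscq and Rumynin all map onto the geometric completion by continuous open homomorphisms \cite[6.3]{Rou}, \cite[\S2]{CaRu}.

\begin{cor}
Let $H$ be one of these completions, and let $q>\rho(A)$. If two locally normal subgroups of $H$ commute, then one of them acts trivially on $X$.
\end{cor}
\begin{proof}
The closures of their images in the geometric completion are commuting locally normal subgroups. By the Main Theorem, one of them is trivial.
\end{proof}

Finally, suppose that $q>\rho(A)$ and that all proper principal submatrices of $A$ are of finite type. By ${\bf (C_3)}$, either $G$ is of non-principal filter type or $\LN(G)=\{0,\infty\}$. We do not know which of the two occurs.

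\end{document}
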